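\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,tikz-cd}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{prob}[thm]{Problem}
\newtheorem{constrI}[thm]{Construction}
\newenvironment{constr}[1]
  {\pushQED{\qed}\begin{constrI}[for Problem~\ref{#1}]}
  {\popQED\end{constrI}}
\numberwithin{equation}{section}

\newcommand{\ft}{\operatorname{\mathsf{ft}}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\p}{\mathsf{p}}
\newcommand{\q}{\mathsf{q}}
\newcommand{\s}{\mathsf{s}}
\renewcommand{\AA}{\mathbb{A}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\Bf}{\mathbf{B}}
\newcommand{\Cf}{\mathbf{C}}
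\newcommand{\Bsys}{\mathbf{Bsys}}
\newcommand{\Csys}{\mathbf{Csys}}
\newcommand{\WW}{\overline{W}}
\renewcommand{\phi}{\varphi}

\title{B-systems, C-systems, and the universal property of slices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cartmell's C-systems describe type dependency by simultaneous substitution.
Voevodsky's B-systems describe it by weakening and substitution in one variable
at a time. Voevodsky conjectured that the two notions are equivalent, and
Ahrens, Emmenegger, North and Rijke proved this by passing through two further
kinds of structure.

We give a short, direct and constructive proof. The axioms of a B-system imply
that slicing over a type freely adjoins a term of that type. The C-system of a
B-system can therefore be taken to have homomorphisms between slices as its
arrows. The same universal property supplies its pullbacks and shows that the
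comparison functor is full and faithful.
\end{abstract}

\maketitle

\section{Introduction}

Voevodsky's programme for a mathematical theory of type theories uses two
algebraic descriptions of type dependency. \emph{C-systems}, which are the
contextual categories of Cartmell~\cite{Car86}, organise contexts and
substitutions into a category. \emph{B-systems}~\cite{Voe14} stay closer to the
inference rules: they have contexts, terms, weakening, substitution for a single
variable, and variables, but no arrows. Voevodsky associated a B-system with
every C-system and conjectured that this gives an equivalence of categories.
The conjecture is the main theorem of Ahrens, Emmenegger, North and
Rijke~\cite{AENR23,AENR25}.

In this work we prove that theorem anew, from the definitions. The proof consists
of the following two constructions, together with the fact
(\S\ref{ssec:equiv}) that the upper one is a full and faithful functor and the
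fact (\S\ref{ssec:b2c}) that $\BB\cong\Bf(\Cf(\BB))$ for every B-system $\BB$.
\[
\begin{tikzcd}[column sep=8em]
\Csys \ar[r,shift left=1ex,"{\Bf,\ \S\ref{ssec:c2b}}"]
& \Bsys \ar[l,shift left=1ex,"{\Cf,\ \S\ref{ssec:b2c}}"]
\end{tikzcd}
\]

\subsection{Models of type theory}

The difficulty lies in producing a category from a B-system. If an arrow is
defined to be a list of terms, one must define the action of a list, the
composite of two lists and the identity list, and then derive the category laws
and the pullback laws from the rules for a single variable.

We take the action as the definition. A context $\Gamma$ of a B-system $\BB$ has
a slice $\BB/\Gamma$, which consists of everything that can be formed over
$\Gamma$. An arrow $\Delta\to\Gamma$ will be a homomorphism
$\BB/\Gamma\to\BB/\Delta$ that commutes with weakening from the empty context.
Composition is then composition of functions, and the chosen pullbacks are given
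by restriction of functions, so all the required equations are immediate. What
remains is to show that the chosen squares are pullbacks and that the terms are
recovered as sections. Both follow from Lemma~\ref{lem:ext}.

\subsubsection{Earlier comparisons}

The functor $\Bf$ is Voevodsky's. In~\cite{Voe14} he shows that it is a full
embedding into pre-B-systems, by encoding arrows as lists of terms, and leaves
the identification of its image as a problem. The operation $\s$ of
Section~\ref{sec:c} is also his~\cite[Def.~2.3]{Voe16}. We refer throughout to
the arXiv version of~\cite{Voe14}, and claim no priority over the unfinished
drafts that followed it.

The proof in~\cite{AENR25}, summarised in~\cite{AENR23}, composes three
equivalences: between B-systems and stratified E-systems, between E-systems and
rooted CE-systems, and between stratified rooted CE-systems and C-systems. It
constructs terms of telescopes by recursion and establishes a calculus of
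pairing, projections and interchange laws for them. We use none of these
intermediate structures or results. We do borrow from that paper its concise
form of the B-system axioms. Moreover, the composite $S_a\circ H/X$ in
Lemma~\ref{lem:ext} is, when $H$ is a weakening, its pre-composition
homomorphism. The additional observation here is that \emph{every} homomorphism
out of a slice has this form.

Without dependency, single and simultaneous substitution have been compared by
Fiore, Plotkin and Turi~\cite{FPT99} and by Fiore and Ranchod~\cite{FR24}.
Kaposi and Xie~\cite{KX25} study a dependently typed calculus of single
substitutions that has more models than the theory of B-systems.

\subsubsection{Slices as free extensions}

Adjoining an indeterminate by passing to a context is an old idea in categorical
logic; see Lambek~\cite{Lam74}. Bocquet, Kaposi and Sattler~\cite{BKS23} show
that a contextual slice of a contextual model is a free extension by a generic
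element. Bidlingmaier~\cite{Bid20} identifies the arrows of a locally cartesian
closed category with functors between its slices, and interprets type theory in
the opposite of a category of such categories. In these works the category of
contexts is given in advance. Our contribution is to derive the universal
property from the B-system axioms alone, and to use it to \emph{construct} the
category of contexts.

\subsection{About the present work}

Sections~\ref{sec:c} and~\ref{sec:b} recall C-systems and B-systems and
establish the facts we need about each. Section~\ref{sec:equiv} constructs the
equivalence. No result from the literature is assumed. The paper~\cite{AENR25}
also proves an adjunction between E-systems and CE-systems, which is of
independent interest. We neither use nor reprove it.

\subsubsection{Foundations}

Like~\cite{AENR25}, this paper can be read in intuitionistic set theory or in
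extensional type theory. Excluded middle and choice are not used. The hom-sets we
construct are subsets of sets of functions, so they lie in the same universe as
the given B-system.

\subsubsection{Conventions on categories}

The category underlying a C-system is \emph{strict}: its objects form a set and
may be compared for equality. We write composition in a strict category by
juxtaposition, so that $fg$ means $g$ followed by $f$. Composition of maps of
B-frames is written $\circ$.

\section{The category of C-systems}\label{sec:c}

\begin{defi}[{\cite[Def.~2.1]{Voe16}}]
A \textbf{C-system} $\CC$ is a strict category with an object $1$, a length
$\ell(X)\in\mathbb N$ and an object $\ft X$ for each object $X$, and, whenever
$\ell(X)>0$, an arrow $\p_X\colon X\to\ft X$ and an arrow
$\q(f,X)\colon f^*X\to X$ for each $f\colon\Delta\to\ft X$. These are subject to
the following axioms.
\begin{enumerate}[label=(C\arabic*)]
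\item The object $1$ is terminal and is the unique object of length $0$. We have
$\ft 1=1$, and $\ell(\ft X)=\ell(X)-1$ if $\ell(X)>0$.
\item We have $\ell(f^*X)>0$ and $\ft(f^*X)=\Delta$, and the following square is
a pullback.
\[
\begin{tikzcd}[column sep=large]
f^*X \ar[r,"{\q(f,X)}"] \ar[d,"\p_{f^*X}"'] & X \ar[d,"\p_X"]\\
\Delta \ar[r,"f"] & \ft X
\end{tikzcd}
\]
\item We have $\id^*X=X$ and $\q(\id,X)=\id$, as well as $(fg)^*X=g^*f^*X$ and
$\q(fg,X)=\q(f,X)\,\q(g,f^*X)$.
\end{enumerate}
A \textbf{homomorphism} is a functor that strictly preserves $1$, $\ell$, $\ft$,
$\p$, the objects $f^*X$ and the arrows $\q(f,X)$. The resulting category is
$\Csys$.
\end{defi}

From now on, writing $\ft X$ or $\p_X$ presupposes $\ell(X)>0$, and the same goes
for $W_X$ and $\delta_X$ below. We write $X\geq\Gamma$ if $\ell(X)=\ell(\Gamma)+m$
and $\ft^mX=\Gamma$ for some $m\geq0$, and $X>\Gamma$ if moreover $m>0$. The
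unique arrow $\Gamma\to1$ is $!_\Gamma$.

A \textbf{section} of $X$ is an arrow $x\colon\ft X\to X$ with $\p_Xx=\id$. By
(C2), for each $g\colon\Delta\to X$ there is a unique section $\s(g)$ of
$(\p_Xg)^*X$ such that
\begin{equation}\label{eq:s}
g=\q(\p_Xg,X)\,\s(g).
\end{equation}

\begin{lem}\label{lem:s}
Let $f\colon\Delta\to\ft X$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The map $\s$ is a bijection from the arrows $g\colon\Delta\to X$ with
$\p_Xg=f$ to the sections of $f^*X$.
\item $\s(x)=x$ for every section $x$ of $X$.
\item $\s(\q(f,X)\,g)=\s(g)$ for every $g\colon\Theta\to f^*X$.
\end{enumerate}
\end{lem}

\begin{proof}
The inverse in (i) is $y\mapsto\q(f,X)\,y$, and (ii) holds because
$\q(\id,X)=\id$. For (iii), put $h=\p_{f^*X}\,g$, so that $\p_X\,\q(f,X)\,g=fh$.
By (C3), $\s(g)$ is a section of $(fh)^*X$, and
$\q(fh,X)\,\s(g)=\q(f,X)\,\q(h,f^*X)\,\s(g)=\q(f,X)\,g$.
\end{proof}

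\section{The category of B-systems}\label{sec:b}

\subsection{B-systems and their homomorphisms}

We recall Voevodsky's unital B-systems~\cite{Voe14}, in the formulation
of~\cite[\S4.1]{AENR25}.

\begin{defi}
A \textbf{B-frame} $\BB$ consists of sets $B_n$ and $\tilde B_{n+1}$, for
$n\in\mathbb N$, and functions $\ft\colon B_{n+1}\to B_n$ and
$\partial\colon\tilde B_{n+1}\to B_{n+1}$, where $B_0$ has exactly one element,
the \textbf{root} $1$. A \textbf{map of B-frames} is a family of functions between
the corresponding sets that commutes with $\ft$ and $\partial$.
\end{defi}

We call the elements of $B_n$ \textbf{contexts} of length $n$ and the elements of
the sets $\tilde B_{n+1}$ \textbf{terms}. We write $x:X$ for $\partial x=X$,
thinking of $x$ as a term, in context $\ft X$, of the last type of $X$. The
relations $\geq$ and $>$ are defined as in Section~\ref{sec:c}.

The \textbf{slice} $\BB/\Gamma$ is the B-frame of all contexts $X\geq\Gamma$ and
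all terms $x:X$ with $X>\Gamma$, with lengths lowered by that of $\Gamma$. Its
root is $\Gamma$. We identify $\BB/1$ with $\BB$, and $(\BB/\Gamma)/X$ with
$\BB/X$. A map $H\colon\AA\to\BB$ restricts to maps
$H/\Gamma\colon\AA/\Gamma\to\BB/H\Gamma$, and
\begin{equation}\label{eq:restr}
\id/\Gamma=\id,\qquad (K\circ H)/\Gamma=K/H\Gamma\circ H/\Gamma .
\end{equation}

\begin{defi}
A \textbf{pre-B-system} is a B-frame $\BB$ equipped, for every context $X$ of
positive length and every $x:X$, with maps of B-frames and a term
\[
W_X\colon\BB/\ft X\to\BB/X,\qquad S_x\colon\BB/X\to\BB/\ft X,\qquad
\delta_X:W_X(X).
\]
A \textbf{homomorphism} is a map of B-frames $H$ such that, for all such $X$ and
$x$,
\begin{enumerate}[label=(H\arabic*)]
\item $H/X\circ W_X=W_{HX}\circ H/\ft X$,
\item $H/\ft X\circ S_x=S_{Hx}\circ H/X$,
\item $H(\delta_X)=\delta_{HX}$.
\end{enumerate}
\end{defi}

A slice of a pre-B-system is a pre-B-system with the same operations.
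Composites of homomorphisms, their restrictions to slices, and inverses of
bijective homomorphisms are again homomorphisms.

\begin{defi}
A \textbf{B-system} is a pre-B-system such that, for all $X$ and $x$ as above,
\begin{enumerate}[label=(B\arabic*)]
\item $W_X$ and $S_x$ are homomorphisms,
\item $S_x\circ W_X=\id$,
\item $S_x(\delta_X)=x$,
\item $S_{\delta_X}\circ W_X/X=\id$.
\end{enumerate}
B-systems and their homomorphisms form the category $\Bsys$.
\end{defi}

Slices of B-systems are B-systems. In a B-system we define homomorphisms
$\WW_\Gamma\colon\BB\to\BB/\Gamma$ by $\WW_1=\id$ and
$\WW_X=W_X\circ\WW_{\ft X}$. Iterating (H1) shows that every homomorphism $H$
satisfies
\begin{equation}\label{eq:WW}
H/\Gamma\circ\WW_\Gamma=\WW_{H\Gamma}\circ H .
\end{equation}

\subsection{The universal property of slices}

Let $\AA$ and $\BB$ be B-systems and $X$ a context of $\BB$ of positive length.
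An \textbf{extension} of a homomorphism $H\colon\BB/\ft X\to\AA$ is a
homomorphism $K\colon\BB/X\to\AA$ with $K\circ W_X=H$. Note that $H(X)$ has
length $1$ in $\AA$, so a term $a:H(X)$ gives $S_a\colon\AA/H(X)\to\AA$.

\begin{lem}\label{lem:ext}
The assignment $K\mapsto K(\delta_X)$ is a bijection from the extensions of $H$
to the terms $a:H(X)$. Its inverse is $a\mapsto S_a\circ H/X$.
\end{lem}

\begin{proof}
Let $a:H(X)$. The homomorphism $S_a\circ H/X$ is an extension of $H$ that sends
$\delta_X$ to $a$, because
\begin{align*}
S_a\circ H/X\circ W_X&=S_a\circ W_{HX}\circ H=H &&\text{by (H1) and (B2),}\\
S_a(H(\delta_X))&=S_a(\delta_{HX})=a &&\text{by (H3) and (B3).}
\end{align*}
Conversely, let $K$ be an extension of $H$ and put $a=K(\delta_X)$. Then
$\partial a=K(W_X(X))=H(X)$, and
\[
K=K\circ S_{\delta_X}\circ W_X/X
 =S_a\circ K/W_X(X)\circ W_X/X
 =S_a\circ H/X
\]
by (B4), by (H2) for $K$ and the term $\delta_X$, and by~\eqref{eq:restr}.
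\end{proof}

\section{Equivalence between B- and C-systems}\label{sec:equiv}

\subsection{From C-systems to B-systems}\label{ssec:c2b}

Let $\CC$ be a C-system. Its objects and their sections form a B-frame
$\Bf(\CC)$, where $\partial x$ is the codomain of $x$. For
$f\colon\Delta\to\Gamma$ and $X\geq\Gamma$, define $f^X\colon f^*X\to X$ by
recursion:
\[
f^\Gamma=f,\qquad f^X=\q(f^{\ft X},X)\quad\text{for }X>\Gamma .
\]
Here $f^*X$ denotes the domain of $f^X$, which agrees with the earlier notation
when $\ft X=\Gamma$. For a section $x$ of $X>\Gamma$, put
$f^*(x)=\s(x\,f^{\ft X})$; this is a section of $f^*X$. By (C2) we have obtained
a map of B-frames $f^*\colon\Bf(\CC)/\Gamma\to\Bf(\CC)/\Delta$, and by (C2)
and~\eqref{eq:s},
\begin{equation}\label{eq:squares}
\p_X\,f^X=f^{\ft X}\,\p_{f^*X},\qquad x\,f^{\ft X}=f^X\,f^*(x).
\end{equation}
We make $\Bf(\CC)$ a pre-B-system by setting
\[
W_X=\p_X^*,\qquad S_x=x^*,\qquad \delta_X=\s(\id_X).
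\]
Note that $\q(\p_X,X)\,\delta_X=\id_X$ by~\eqref{eq:s}.

\begin{lem}\label{lem:star}
Let $f\colon\Delta\to\Gamma$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $f^*/X=(f^X)^*$ for every $X\geq\Gamma$.
\item $\id^*=\id$, and $(fg)^*=g^*\circ f^*$ for every $g\colon\Theta\to\Delta$.
\item $g^*(\delta_X)=\s(g)$ for every $g\colon\Theta\to X$ with $\ell(X)>0$.
\item $f^*$ is a homomorphism.
\end{enumerate}
\end{lem}

\begin{proof}
(i) By induction, $(f^X)^Y=f^Y$ for all $Y\geq X$.

(ii) By (C3) and induction, $\id^X=\id_X$ and $(fg)^X=f^Xg^{f^*X}$. This proves
both claims on contexts. Let $x$ be a section of $X>\Gamma$ and put $Y=\ft X$.
Then $\id^*(x)=\s(x)=x$, and by Lemma~\ref{lem:s}(iii) and~\eqref{eq:squares},
\[
g^*(f^*(x))=\s\bigl(f^*(x)\,g^{f^*Y}\bigr)
=\s\bigl(f^X f^*(x)\,g^{f^*Y}\bigr)
=\s\bigl(x\,f^Yg^{f^*Y}\bigr)=(fg)^*(x).
\]

(iii) By Lemma~\ref{lem:s}(iii),
$g^*(\delta_X)=\s(\delta_X\,g)=\s(\q(\p_X,X)\,\delta_X\,g)=\s(g)$.

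(iv) Apply $(-)^*$ to the two equations~\eqref{eq:squares}. By (i) and (ii), the
results are (H1) and (H2) for $f^*$. For (H3), let $X>\Gamma$. By (i), (iii) and
Lemma~\ref{lem:s}(iii),
\[
f^*(\delta_X)=(f^X)^*(\delta_X)=\s(f^X)=\s(\id_{f^*X})=\delta_{f^*X}.\qedhere
\]
\end{proof}

\begin{prob}\label{prob:B}
To extend $\CC\mapsto\Bf(\CC)$ to a functor $\Bf\colon\Csys\to\Bsys$.
\end{prob}

\begin{constr}{prob:B}\label{con:B}
Lemma~\ref{lem:star}(iv) gives (B1). The other parts of that lemma give
(B2)--(B4):
\[
S_x\circ W_X=(\p_Xx)^*=\id,\qquad
S_x(\delta_X)=\s(x)=x,\qquad
S_{\delta_X}\circ W_X/X=(\q(\p_X,X)\,\delta_X)^*=\id .
\]
A homomorphism $F\colon\CC\to\DD$ acts on objects and sections, and so gives a
map of B-frames $H=\Bf(F)$, functorially in $F$. It commutes with $\s$
by~\eqref{eq:s}, and $F(f^X)=(Ff)^{FX}$ by induction. Hence
\begin{equation}\label{eq:nat}
(Ff)^*\circ H/\Gamma=H/\Delta\circ f^*\qquad\text{for all }f\colon\Delta\to\Gamma .
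\end{equation}
The cases $f=\p_X$ and $f=x$ are (H1) and (H2), and (H3) holds because $F$
commutes with $\s$.
\end{constr}

Since $!_1=\id$ and $!_X={!_{\ft X}}\,\p_X$, Lemma~\ref{lem:star}(ii) also shows
that $\WW_\Gamma=(!_\Gamma)^*$ in $\Bf(\CC)$.

\subsection{From B-systems to C-systems}\label{ssec:b2c}

Let $\BB$ be a B-system. Say that a homomorphism
$\phi\colon\BB/\Gamma\to\BB/\Delta$ is \textbf{under $\BB$} if
$\phi\circ\WW_\Gamma=\WW_\Delta$. Identities and the maps $W_X$ are under $\BB$,
and composites of homomorphisms under $\BB$ are under $\BB$. So is every
extension $K$ of a homomorphism $\phi\colon\BB/\ft X\to\BB/\Delta$ under $\BB$,
because $K\circ\WW_X=\phi\circ\WW_{\ft X}=\WW_\Delta$.

\begin{prob}\label{prob:C}
To construct a C-system $\Cf(\BB)$ from $\BB$.
\end{prob}

\begin{constr}{prob:C}\label{con:C}
The objects are the contexts of $\BB$, with their lengths, root and function
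$\ft$, extended by $\ft1=1$. There is an arrow $[\phi]\colon\Delta\to\Gamma$ for
each homomorphism $\phi\colon\BB/\Gamma\to\BB/\Delta$ under $\BB$, and
composition is $[\phi][\psi]=[\psi\circ\phi]$. For
$[\phi]\colon\Delta\to\ft X$ we set
\[
\p_X=[W_X],\qquad [\phi]^*X=\phi X,\qquad \q([\phi],X)=[\phi/X].
\]
By (H1), $\phi/X$ is an extension of $W_{\phi X}\circ\phi$. Thus it is under
$\BB$, and the square in (C2) commutes. Since $\phi X$ has length $1$ in
$\BB/\Delta$, it has positive length in $\BB$ and father $\Delta$. The only arrow
$\Delta\to1$ is $[\WW_\Delta]$, which gives (C1). Axiom (C3)
is~\eqref{eq:restr}.

It remains to show that the square is a pullback. A cone consists of
$[\alpha]\colon\Theta\to\Delta$ and $[\beta]\colon\Theta\to X$ with
$\beta\circ W_X=\alpha\circ\phi$. A mediating arrow is an extension
$\gamma\colon\BB/\phi X\to\BB/\Theta$ of $\alpha$, automatically under $\BB$,
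such that $\gamma\circ\phi/X=\beta$. For any extension $\gamma$ of $\alpha$, both
sides of this equation are extensions of $\alpha\circ\phi$. By
Lemma~\ref{lem:ext} and (H3), the equation is therefore equivalent to
\[
\gamma(\delta_{\phi X})=\beta(\delta_X).
\]
Since $\beta(\delta_X):\alpha(\phi X)$, Lemma~\ref{lem:ext} gives exactly one
such $\gamma$.
\end{constr}

\begin{prob}\label{prob:eta}
To construct an isomorphism of B-systems $\eta_\BB\colon\BB\to\Bf(\Cf(\BB))$.
\end{prob}

\begin{constr}{prob:eta}\label{con:eta}
The sections of $X$ in $\Cf(\BB)$ are the arrows $[K]$ where $K$ is an extension
of the identity of $\BB/\ft X$. By Lemma~\ref{lem:ext}, each such $K$ is $S_x$
for a unique $x:X$. So $\eta(X)=X$ and $\eta(x)=[S_x]$ define an isomorphism of
B-frames. We show that it is a homomorphism.

Let $[K]\colon\Delta\to X$ and put $\psi=K\circ W_X$, so that $\p_X[K]=[\psi]$.
Lemma~\ref{lem:ext} gives $K=S_{K(\delta_X)}\circ\psi/X$, that is,
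$[K]=\q([\psi],X)\,\eta(K(\delta_X))$. Comparing with~\eqref{eq:s}, we find
\begin{equation}\label{eq:sK}
\s([K])=\eta(K(\delta_X)).
\end{equation}
For $K=\id$ this is (H3).

Now let $[\phi]\colon\Delta\to\Gamma$. By induction on $X\geq\Gamma$ we have
$[\phi]^X=[\phi/X]$, and hence $[\phi]^*X=\phi X$. For $x:X$ with $X>\Gamma$,
\eqref{eq:sK} and (B3) give
\[
[\phi]^*(\eta(x))=\s\bigl([\phi/\ft X\circ S_x]\bigr)
=\eta\bigl(\phi(S_x(\delta_X))\bigr)=\eta(\phi(x)).
\]
Thus $[\phi]^*\circ\eta/\Gamma=\eta/\Delta\circ\phi$. The cases $\phi=W_X$ and
$\phi=S_x$ are (H1) and (H2).
\end{constr}

\subsection{The equivalence}\label{ssec:equiv}

To show that $\Bf$ is full and faithful, we first recover an arrow of a C-system
from its action on slices.

\begin{lem}\label{lem:real}
Let $\AA$ be a B-system, $\DD$ a C-system and $H\colon\AA\to\Bf(\DD)$ a
homomorphism. For every homomorphism $K\colon\AA/\Gamma\to\Bf(\DD)/\Delta$ with
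$K\circ\WW_\Gamma=\WW_\Delta\circ H$, there is a unique arrow
$g\colon\Delta\to H\Gamma$ such that $K=g^*\circ H/\Gamma$.
\end{lem}

\begin{proof}
We use induction on the length of $\Gamma$. If $\Gamma=1$, the only arrow
$\Delta\to H\Gamma$ is $!_\Delta$, and the hypothesis says that
$K=(!_\Delta)^*\circ H$.

Let $\Gamma=X$ have positive length. The induction hypothesis applies to
$K\circ W_X$ and gives a unique $f\colon\Delta\to\ft HX$ with
$K\circ W_X=f^*\circ H/\ft X$. In particular, $K(\delta_X)$ is a section of
$f^*(HX)$. For any $g\colon\Delta\to HX$, conditions (H1) and (H3) for $H$ and
Lemma~\ref{lem:star} give
\[
(g^*\circ H/X)\circ W_X=(\p_{HX}\,g)^*\circ H/\ft X,\qquad
(g^*\circ H/X)(\delta_X)=\s(g).
\]
By Lemma~\ref{lem:ext} and the uniqueness of $f$, it follows that
$K=g^*\circ H/X$ if and only if $\p_{HX}\,g=f$ and $\s(g)=K(\delta_X)$. By
Lemma~\ref{lem:s}(i) there is exactly one such $g$, namely
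$\q(f,HX)\,K(\delta_X)$.
\end{proof}

\begin{prop}\label{prop:ff}
The functor $\Bf\colon\Csys\to\Bsys$ is full and faithful.
\end{prop}

\begin{proof}
Let $H\colon\Bf(\CC)\to\Bf(\DD)$ be a homomorphism, and let
$f\colon\Delta\to\Gamma$ in $\CC$. We have
$f^*\circ\WW_\Gamma=(!_\Gamma f)^*=\WW_\Delta$, so~\eqref{eq:WW} gives
$H/\Delta\circ f^*\circ\WW_\Gamma=\WW_{H\Delta}\circ H$. By
Lemma~\ref{lem:real}, there is a unique arrow $Ff\colon H\Delta\to H\Gamma$
satisfying~\eqref{eq:nat}, that is,
\[
(Ff)^*\circ H/\Gamma=H/\Delta\circ f^* .
\]
Any homomorphism of C-systems that $\Bf$ sends to $H$ satisfies this equation, so
there is at most one.

For existence, let $F$ act as $H$ on objects and as just defined on arrows. It
preserves $1$, $\ell$ and $\ft$ because $H$ is a map of B-frames. The rest follows
from the uniqueness of $Ff$.
\begin{itemize}
\item We have $F(\id)=\id$ because $\id^*=\id$. For $g\colon\Theta\to\Delta$ we
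have $F(fg)=Ff\,Fg$, because
\[
(Ff\,Fg)^*\circ H/\Gamma=(Fg)^*\circ H/\Delta\circ f^*=H/\Theta\circ(fg)^* .
\]
\item Condition (H1) for $H$ says that $F(\p_X)=\p_{HX}$, and (H2) says that
$F(x)=H(x)$ for every section $x$.
\item Let $\Gamma=\ft X$. Evaluating~\eqref{eq:nat} at $X$ gives
$(Ff)^*(HX)=H(f^*X)$. Restricting~\eqref{eq:nat} to the slice over $X$ gives, by
Lemma~\ref{lem:star}(i),
\[
\q(Ff,HX)^*\circ H/X=H/(f^*X)\circ\q(f,X)^* ,
\]
so that $F(\q(f,X))=\q(Ff,HX)$.
\end{itemize}
Hence $F$ is a homomorphism of C-systems with $\Bf(F)=H$.
\end{proof}

\begin{thm}\label{thm:main}
The assignment $\BB\mapsto\Cf(\BB)$ extends to a functor, and the functors
$\Bf\colon\Csys\to\Bsys$ and $\Cf\colon\Bsys\to\Csys$ form an equivalence of
categories.
\end{thm}

\begin{proof}
We use Proposition~\ref{prop:ff} and Construction~\ref{con:eta}. For
$H\colon\AA\to\BB$, let $\Cf(H)$ be the unique homomorphism with
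$\Bf(\Cf(H))=\eta_\BB\circ H\circ\eta_\AA^{-1}$. This makes $\Cf$ a functor and
$\eta$ a natural isomorphism $\id\cong\Bf\Cf$. For a C-system $\CC$, let
$\varepsilon_\CC\colon\Cf(\Bf(\CC))\to\CC$ be the unique homomorphism with
$\Bf(\varepsilon_\CC)=\eta_{\Bf(\CC)}^{-1}$. Since $\Bf$ is full and faithful,
$\varepsilon$ is a natural isomorphism $\Cf\Bf\cong\id$.
\end{proof}

\begin{rem}
The functor $\mathbf{C2B}$ of~\cite[\S5.4]{AENR25} also takes objects as contexts
and sections as terms, with $W$ and $S$ given by pullback and $\delta$ by the
diagonal. It differs from $\Bf$ only in recording a section $x$ of $X$ as the
pair $(X,x)$. So Theorem~\ref{thm:main} establishes the same equivalence.

The usual description of arrows is also recovered. By Lemma~\ref{lem:ext}, an
arrow $\Delta\to X$ in $\Cf(\BB)$ amounts to an arrow
$[\phi]\colon\Delta\to\ft X$ together with a term $a:\phi X$. Iterating this
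presents every arrow as a list of terms.
\end{rem}

\section{Conclusion}

We have shown constructively that the categories of B-systems and of C-systems
are equivalent. Once arrows are defined as homomorphisms between slices, the
axioms (B2)--(B4) are needed essentially for one purpose, which is to show that a
homomorphism out of $\BB/X$ is freely determined by its composite with $W_X$ and
its value at $\delta_X$.

We leave two directions for further work.
\begin{itemize}
\item The extension of the equivalence to type constructors is posed as a
question in~\cite{AENR25}. By Lemma~\ref{lem:ext}, every arrow of $\Cf(\BB)$ acts
as a composite of restrictions of weakenings and single substitutions. This
suggests that stability of a constructor under those two operations is the right
hypothesis.
\item The proof has not been checked in a proof assistant. In an intensional type
theory, the identification of $(\BB/\Gamma)/X$ with $\BB/X$ would have to be made
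explicit.
\end{itemize}

\end{document}
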